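# One twist at a time: a short proof of the Bers type classification of big mapping classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basmajian and Chandran classify the mapping classes of an infinite-type surface as always, sometimes or never quasiconformal, and identify the always quasiconformal classes with the finitely supported ones. We give a short proof of their classification theorem. It keeps one Riemann surface fixed and changes only the marking, by Dehn twists. The argument has no case distinctions and applies to every nonempty invariant set of hyperbolic structures.

## 1. The theorem

Let $\Sigma$ be a connected oriented surface of infinite type without boundary, and let $G$ be its group of orientation-preserving mapping classes. Homotopic homeomorphisms of $\Sigma$ are isotopic [Ep], and we use the same letter for a class and a representative. A *puncture* is an isolated planar end. Subsurfaces are closed subsets with compact boundary. A class is *finitely supported* if it has a representative that is the identity outside a subsurface of finite type.

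We recall the setting of [BC]. A *convex hyperbolic surface* is the interior of the convex core of a complete hyperbolic surface. The space $H(\Sigma)$ consists of pairs $x=(X,f)$, where $X$ is a convex hyperbolic surface and $f:\Sigma\to X$ is an orientation-preserving homeomorphism. Pairs $(X,f)$ and $(X',f')$ are identified if $f'f^{-1}$ is homotopic to an isometry. The topology is the product topology in Fenchel–Nielsen coordinates. For $g\in G$ write
$$xg=(X,f\circ g).$$
The action of $G$ on $H(\Sigma)$ is $g\cdot x=xg^{-1}$.

We abbreviate quasiconformal to *qc*. The *Teichmüller subspace* $\mathcal T(x)$ consists of the pairs $(X',f')$ for which $f'f^{-1}$ is homotopic to a qc map. For a qc-invariant property $P$ of surfaces, put
$$\mathcal C_P=\{(X,f)\in H(\Sigma): X\text{ has property }P\text{ and all its punctures are cusps}\}.$$

A class $\phi$ is *qc at* $x=(X,f)$ if $f\phi f^{-1}$ is isotopic to a qc map. Relative to a nonempty $G$-invariant set $\mathcal D\subset H(\Sigma)$, it is *always*, *sometimes* or *never* qc according as it is qc at all, some but not all, or none of the points of $\mathcal D$. (In [BC], $\mathcal D$ is also taken to be path connected. We do not need this.)

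The main theorem of [BC] is the following classification.

**Theorem 1** ([BC, Theorem C]). *Let $P$ be any qc-invariant property with $\mathcal C_P\ne\emptyset$. The group $G$ acts faithfully by homeomorphisms on $H(\Sigma)$, preserves $\mathcal C_P$, and permutes the Teichmüller subspaces of $\mathcal C_P$. Relative to $\mathcal C_P$, a class $\phi\in G$ is*

1. *always qc if and only if it preserves every Teichmüller subspace in $\mathcal C_P$, if and only if it is finitely supported;*
2. *sometimes qc if and only if it preserves some but not all Teichmüller subspaces in $\mathcal C_P$;*
3. *never qc if and only if it preserves no Teichmüller subspace in $\mathcal C_P$.*

Nonemptiness is implicit in [BC], and it is clearly necessary. The substance of the theorem is that an always qc class is finitely supported.

**The previous proof.** The only earlier argument I know for this implication is that of [BC, Theorem 7.1]. It takes curves $\gamma_i$ going to infinity and passes to subsequences. It then separates three cases: $\phi(\gamma_i)$ crosses $\gamma_i$, equals it, or is disjoint and distinct from it. In each case it builds a new hyperbolic surface with prescribed lengths and estimates a ratio of lengths to contradict Wolpert's inequality.

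These new surfaces need not have property $P$. In the first two cases they have arbitrarily short geodesics, so they lie outside $\mathcal C_P$ when $P$ is "the systole is positive". For general $P$, that approach therefore needs a further argument.

**What is new.** One observation replaces the three constructions. If $\phi$ moves a curve $a$, then there is a curve $c$ that misses $a$ while $\phi(c)$ crosses $a$. Twisting about $a$ fixes $c$ and makes $\phi(c)$ as long as we like. Repeating this farther and farther out shows that a class without finite support fails to be qc somewhere on *every $G$-orbit*.

The surface $X$ never changes, so property $P$ is preserved automatically. No subsequences, new metrics or uniform length estimates are needed. The same proof determines the always qc classes for every nonempty invariant subset of $H(\Sigma)$ (Theorem 6).

**Credit.** Wolpert's inequality is the obstruction used in [BC]. Matsuzaki [Ma] studied when infinite products of twists are qc, although we do not use his estimates. The idea of twisting along infinitely many curves moved by $\phi$ comes from Bavard, Dowdall and Rafi [BDR, Proposition 4.2], who use it to produce uncountably many conjugates of $\phi$. Counting conjugates does not suffice here, since uncountably many classes can be qc at a single point.

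## 2. Three standard facts

A *curve* is a simple closed curve that bounds neither a disc nor a once-punctured disc. Equality of curves means isotopy. We write $i(a,b)$ for the geometric intersection number and $T_a$ for the Dehn twist about $a$.

For $x=(X,f)$, regard $X$ as a Riemann surface and give it its *complete* conformal hyperbolic metric. Let $\ell_x(c)>0$ be the length of the geodesic homotopic to $f(c)$ in this metric. Then
$$\ell_{xg}(c)=\ell_x(gc).$$

**(F1)** *If $\phi$ is qc at $x$, then $\ell_x(\phi c)/\ell_x(c)$ is bounded over all curves $c$.*

This is Wolpert's inequality [Wo]. A $K$-qc map lifts to a $K$-qc map between the annular covers associated with $c$ and $\phi c$. Their moduli $\pi/\ell_x(c)$ and $\pi/\ell_x(\phi c)$ therefore differ by a factor of at most $K$.

**(F2)** *If $a\neq b$, there is a curve $c$ with $i(c,a)=0<i(c,b)$.*

If $b$ crosses $a$, take $c=a$. Otherwise $b$ is a nonperipheral curve in a component of $\Sigma\setminus a$, and we take a curve in that component that crosses $b$.

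**(F3)** *If $i(a,b)>0$, then $\ell_x(T_a^kb)\to\infty$ as $k\to\infty$.*

Indeed, $i(T_a^kb,b)=|k|\,i(a,b)^2$ by [FM, Proposition 3.2]. At each intersection, the geodesic of $T_a^kb$ traverses a fixed embedded collar of the geodesic of $b$.

## 3. The twisting argument

**Lemma 2.** *If $\phi a\ne a$, there is a curve $c$ such that, for every $y\in H(\Sigma)$,*
$$\frac{\ell_{yT_a^k}(\phi c)}{\ell_{yT_a^k}(c)}\longrightarrow\infty\qquad(k\to\infty).$$

*Proof.* Apply (F2) to $a$ and $\phi^{-1}a$. This gives $c$ with $i(c,a)=0<i(\phi c,a)$. The denominator is constant because $T_ac=c$. The numerator tends to infinity by (F3). ∎

**Proposition 3.** *Suppose that outside every compact set there is a curve moved by $\phi$. Then for every $x\in H(\Sigma)$ there is $g\in G$ such that $\phi$ is not qc at $xg$.*

*Proof.* We work with actual curves and homeomorphisms. Fix a compact exhaustion $K_1\subset K_2\subset\cdots$ of $\Sigma$, and put $g_0=\mathrm{id}$. We choose annuli $A_n$, curves $c_n$ and homeomorphisms $g_n$ inductively.

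At step $n$, take a curve $a_n$ moved by $\phi$, with a closed annular neighbourhood $A_n$ that misses the compact set
$$K_n\cup\bigcup_{j<n}\bigl(A_j\cup c_j\cup\phi(c_j)\bigr).$$
Realize $T_{a_n}$ with support in $A_n$. Lemma 2, with $y=xg_{n-1}$, gives a curve $c_n$ and an integer $k_n$ such that $g_n=g_{n-1}T_{a_n}^{k_n}$ satisfies
$$\ell_{xg_n}(\phi c_n)>n\,\ell_{xg_n}(c_n).\tag{$*$}$$

The annuli are disjoint and leave every compact set, so $g=\prod_n T_{a_n}^{k_n}$ is a homeomorphism. The annuli after $A_n$ miss $c_n\cup\phi(c_n)$, so $g$ agrees with $g_n$ there. Hence $(*)$ holds for every $n$ with $g$ in place of $g_n$. By (F1), $\phi$ is not qc at $xg$. ∎

## 4. Two routine lemmas on finite support

The first lemma is purely topological. It is essentially the definition of finite support in [BDR], and a version of it is assumed at the start of the argument in [BC]. For completeness we derive it from the Alexander method, in the form proved by Hernández Hernández, Morales and Valdez [HMV, Corollary 1.2]:

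**(A)** *A homeomorphism of a connected orientable infinite-type surface without boundary that fixes every curve up to isotopy is isotopic to the identity.*

**Lemma 4.** *If $\phi$ fixes every curve outside some compact set $K$, then $\phi$ is finitely supported.*

*Proof.* Take a compact connected subsurface that contains $K$ in its interior and carries a noncyclic subgroup of $\pi_1(\Sigma)$. Add its complementary components of finite type. The result is a finite-type subsurface $S$ whose finitely many complementary components all have infinite type.

The components of $\partial S$ are pairwise distinct curves outside $K$. Thus $\phi$ fixes them, and after an isotopy it preserves each of them as a set. It then preserves $S$, which is the only piece of finite type. Consequently it preserves each component $U$ of $\Sigma\setminus S$.

Since $\partial U$ is essential, distinct curves of $U$ are distinct curves of $\Sigma$. Hence $\phi|_U$ fixes every curve of $U$, and by (A) it is isotopic to the identity. Cut off these isotopies near $\partial S$ by isotopy extension. This gives a representative of $\phi$ supported in the union of $S$ and a collar of $\partial S$. ∎

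Each puncture of a Riemann surface has a neighbourhood conformal to a flat cylinder $S^1\times(0,m)$, with the puncture at height $m$. It is a *cusp* if $m=\infty$ and a *funnel* otherwise. Qc maps preserve this distinction, since they distort moduli by a bounded factor.

**Lemma 5.** *If $\phi$ is finitely supported and $h=f\phi f^{-1}$ takes cusps to cusps, then $\phi$ is qc at $(X,f)$.*

*Proof.* We may assume that $h$ is supported in the interior of a finite-type subsurface $R\subset X$. It permutes the finitely many cusps of $R$, and hence also its funnels. Choose disjoint cylinders at these punctures, with all the finite ones of the same height.

By the usual smoothing of surface homeomorphisms [FM, §1.4], we can isotope $h$ inside $R$ to a diffeomorphism of $X$ that is the identity in cylinder coordinates near each of these punctures. This diffeomorphism is conformal outside a compact set, so its dilatation is bounded. ∎

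## 5. Proof of Theorem 1

**Teichmüller subspaces.** Qc maps are closed under composition and inversion, so the Teichmüller subspaces partition $H(\Sigma)$. The set $\mathcal C_P$ is a union of them, because its defining conditions are qc-invariant. It is $G$-invariant, because $G$ changes only the marking.

Precomposing two markings $f,f'$ with the same homeomorphism does not change $f'f^{-1}$. Hence $\phi\cdot\mathcal T(x)=\mathcal T(\phi\cdot x)$, and $G$ permutes the Teichmüller subspaces. Moreover,
$$\phi\text{ preserves }\mathcal T(x)\iff x\phi\in\mathcal T(x)\iff\phi\text{ is qc at }x.$$
This proves (2), (3) and the first equivalence in (1).

**Finite support.** A finitely supported class is qc at every point of $\mathcal C_P$ by Lemma 5. If $\phi$ is not finitely supported, choose any $x\in\mathcal C_P$. By Lemma 4 and Proposition 3, $\phi$ is not qc at some point $xg$, and $xg\in\mathcal C_P$. This completes (1).

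**Faithfulness.** A class $\phi\ne1$ moves a curve, by (A). Lemma 2 then gives a point $z$ and a curve $c$ with $\ell_{z\phi}(c)=\ell_z(\phi c)>\ell_z(c)$. Thus $z\phi\ne z$.

**Continuity.** As in [BC], this reduces to finite type. We use the classical fact that on a finite-type surface with geodesic boundary or cusps, geodesic lengths are continuous functions of the Fenchel–Nielsen coordinates, and those coordinates are continuous functions of finitely many lengths. See [Bu, Chapters 3 and 6], and [ALPS, §§3–4] for vanishing boundary lengths.

Let $\Gamma$ be the pants decomposition defining the topology. The $\Gamma$-coordinates of $xg$ are the $g(\Gamma)$-coordinates of $x$. Each of these is read off from one or two pairs of pants, which lie in a finite union of $\Gamma$-pants. It is therefore a continuous function of finitely many $\Gamma$-coordinates of $x$. So $x\mapsto xg$ is continuous, as is its inverse $x\mapsto xg^{-1}$. ∎

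## 6. Arbitrary invariant sets

Basmajian and Chandran remark that their theorem also holds for $H(\Sigma)$ itself, with compact support in place of finite support. The argument above gives this and more.

**Theorem 6.** *Let $\mathcal D\subset H(\Sigma)$ be any nonempty $G$-invariant set. If no surface in $\mathcal D$ has both a cusp and a funnel, the always qc classes relative to $\mathcal D$ are exactly the finitely supported ones. Otherwise they are exactly the compactly supported ones.*

*Proof.* Always qc classes are finitely supported, by Lemma 4 and Proposition 3. Lemma 5 gives the converse in the first case. It also shows that compactly supported classes are always qc, since they fix every puncture.

Now suppose that some surface in $\mathcal D$ has both a cusp and a funnel, and let $\phi$ be always qc. Suppose $\phi$ sends a puncture $p$ to a puncture $q\ne p$. Half-twists realize all transpositions of punctures, so we can change the marking of that surface to make $p$ a cusp and $q$ a funnel. Then $\phi$ is not qc at this point of $\mathcal D$, a contradiction.

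So $\phi$ fixes every puncture. Isotoping it to the identity near the finitely many punctures of its support makes that support compact. ∎

If $\Sigma$ has at least two punctures, then $H(\Sigma)$ falls under the second case: take one peripheral length coordinate to be zero and another to be positive. If it has at most one, finite and compact support coincide. The statements about Teichmüller subspaces in §5 hold on all of $H(\Sigma)$, so the remark of [BC] follows.
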